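\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\D}{\mathbb{D}}

\title{A short proof of an inverse theorem on row sequences of incomplete Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez Lagomasino and Zaldivar Gerpe related the limits of the poles of a row of incomplete Pad\'e approximants to the singular points of the approximated series. We give a short, self-contained proof of their theorem, in which one estimate for subharmonic functions covers the points inside, on, and outside the circle of convergence. The proof counts multiplicities, and it does not need the convergence of the denominators that was assumed for points on the circle.
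\end{abstract}

\section{Introduction}

Let $f$ be a formal power series at the origin, and let $m\ge m^*\ge 1$ be integers. For each $n\ge m$ choose polynomials $p,q$ such that
\begin{equation}\label{def}
\deg p\le n-m^*,\qquad \deg q\le m,\qquad q\not\equiv0,\qquad qf-p=\mathcal O(z^{n+1}).
\end{equation}
The quotients $r_n=p/q$ form a row sequence of \emph{incomplete Pad\'e approximants} \cite{CCL1}. The case $m^*=m$ is the $m$th row of the Pad\'e table, and the components of Hermite-Pad\'e approximants give examples with $m^*<m$.

Call a polynomial \emph{normalized} if it is a product, possibly empty, of factors $z-a$ with $|a|<1$ and $1-z/a$ with $|a|\ge1$. Write $r_n=p_n/q_n$ in lowest terms with $q_n$ normalized, and let $\kappa_n\ge0$ be the order of the common zero of $p$ and $q$ at the origin. Then (see Section \ref{sec:inc})
\begin{equation}\label{diff}
r_{n+1}-r_n=\frac{A_n z^{n+1-\kappa_n-\kappa_{n+1}}q_n^*}{q_nq_{n+1}},
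\end{equation}
where $A_n\in\mathbb C$ and $q_n^*$ is a normalized polynomial of degree at most $m-m^*$. Let $\mathcal Z_n$ be the set of zeros of $q_n^*$, and put
\[
R=R_m^*(f)=\Big(\limsup_{n\to\infty}|A_n|^{1/n}\Big)^{-1}.
\]
When $R>0$, the series $f$ continues meromorphically to $|z|<R$ (Lemma \ref{lem1}). Poles and singular points of $f$ refer to this continuation.

\begin{Definition}
Let $0<R<\infty$. A regularization of $(A_n)$ consists of positive numbers $(w_n)_{n\ge m}$ and an infinite set of indices $\Lambda$ such that
\begin{enumerate}
\item[\rm(i)] $\rho_n:=w_{n+1}/w_n\to1$,
\item[\rm(ii)] the sequence $\log(w_n/n!)$ is concave,
\item[\rm(iii)] $|A_n|R^n\le w_n$ for all $n$,
\item[\rm(iv)] $|A_n|R^n\ge c\,w_n$ for some $c>0$ and all $n\in\Lambda$.
\end{enumerate}
\end{Definition}

A regularization always exists; see \cite{Agm}, \cite{Man} and \cite[Section 3.2]{LZ}. We need this fact only from Corollary \ref{cor} onwards. The following indicators are due to A.A. Gonchar \cite{Gon}.

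\begin{Definition}
For $\zeta\in\mathbb C$, let $d_{n,\nu}$ be the distance from $\zeta$ to the $\nu$th nearest zero of $q_n$, counting multiplicities, with $d_{n,\nu}=1$ if $\nu>\deg q_n$. Then $\lambda(\zeta)$ is the largest $\nu$ with $d_{n,\nu}\to0$, and $\mu(\zeta)$ is the largest $\nu$ with $\limsup_n d_{n,\nu}^{1/n}<1$. Each is $0$ if there is no such $\nu$. Clearly $\mu(\zeta)\le\lambda(\zeta)$.
\end{Definition}

Inverse problems ask what the poles of the approximants reveal about $f$. The model is Fabry's ratio theorem, which corresponds to $m=m^*=1$; L. Buhovsky \cite{Buh} has given a short proof of it by harmonic analysis. Gonchar \cite{Gon} conjectured extensions to every row of the Pad\'e table. After the work in \cite{Sue1} and \cite{VPS}, S.P. Suetin \cite{Sue2} proved that if all $m$ poles have finite nonzero limits, then these limits are singular points of $f$. For incomplete approximants, G. L\'opez Lagomasino and Y. Zaldivar Gerpe obtained the following result \cite[Theorem 4.1]{LZ}, a first version of which appeared in \cite{Lop}.

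\begin{Theorem}\label{LZ}
Let $0<R<\infty$, let $(w_n)$, $\Lambda$ be any regularization of $(A_n)$, and let $\lambda(\zeta)\ge1$. Consider the property
\begin{equation}\label{attr}
\lim_{n\in\Lambda}\dist(\zeta,\mathcal Z_n)=0.
\end{equation}
\begin{enumerate}
\item[\rm a)] If $|\zeta|>R$, then \eqref{attr} holds.
\item[\rm b)] If $|\zeta|<R$, then \eqref{attr} holds or $f$ has a pole of order $\lambda(\zeta)=\mu(\zeta)$ at $\zeta$.
\item[\rm c)] If $|\zeta|=R$, then \eqref{attr} holds or $\zeta$ is a singular point of $f$.
\end{enumerate}
\end{Theorem}

In \cite{LZ}, part c) carries the additional hypothesis that $q_n$ converges to a polynomial of degree $m$ which does not vanish at the origin. We prove the theorem as stated above, without that hypothesis.

The proof in \cite{LZ} rests on two lemmas adapted from \cite{Sue2}. The first gives separate bounds inside and outside the circle $|z|=R$, on contours chosen to avoid the poles of the approximants. The second gives a bound across the circle. It is the harder one, it requires the convergence of $q_n$, and for its proof the reader is sent to \cite{Sue2}. The argument also draws on convergence in Hausdorff content, on a lemma of Gonchar about such convergence, and on two theorems of \cite{CCL1}, and it treats the poles of $f$ separately.

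Here we use none of these results. Exceptional sets are replaced by the local integrability of $1/|z|$. A crude geometric bound (Lemma \ref{lem1}) is improved to a sharp one by the sub-mean value inequality (Lemma \ref{lem2}), in the same way for every position of $\zeta$. All three cases then follow by passing to the limit in one identity.

Several ingredients are borrowed. Bounding normalized remainders near a regular point goes back to M. Riesz (see \cite{BS}) and S. Agmon \cite{Agm} for Taylor series. For Pad\'e rows it is due to Suetin \cite{Sue2}, and combining such a bound with \eqref{diff} is the strategy of \cite{Sue2,Lop,LZ}. Lemma \ref{lem2} adapts Y. Domar's doubling argument \cite{Dom} (see also \cite[Section 2]{Log}); what we add is to move the index $n$ together with the point $z$.

\section{Auxiliary results and notions}

\subsection{Incomplete Pad\'e approximants}\label{sec:inc}

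Put $P_n=z^{\kappa_n}p_n$ and $Q_n=z^{\kappa_n}q_n$. This pair is $(p,q)$ divided by a polynomial that does not vanish at $0$. Hence it satisfies \eqref{def}, and $Q_n$ is normalized. The polynomial
\[
P_{n+1}Q_n-P_nQ_{n+1}=Q_{n+1}(Q_nf-P_n)-Q_n(Q_{n+1}f-P_{n+1})
\]
is divisible by $z^{n+1}$ and has degree at most $n+1+m-m^*$. This gives \eqref{diff} in the form
\begin{equation}\label{det}
P_{n+1}Q_n-P_nQ_{n+1}=A_nz^{n+1}q_n^*.
\end{equation}
From now on $\lambda$ and $\mu$ are computed from the zeros of $Q_n$. This changes nothing for $\zeta\ne0$ and can only increase $\lambda(0)$. Coprimality will play no role, so $(P_n,Q_n)$ may be any solution of \eqref{def} with $Q_n$ normalized, provided $A_n$ and $q_n^*$ are defined by \eqref{det}.

The letter $C$ denotes positive constants independent of the indices. Since $|1-z/a|\ge|z-a|/(|z|+|z-a|)$, the normalized polynomials $Q$ of degree at most $m$ satisfy, on any bounded set,
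\begin{equation}\label{norm}
C^{-1}\prod_{Q(a)=0}\min\{1,|z-a|\}\le|Q(z)|\le C,
\end{equation}
where zeros are repeated according to multiplicity. In particular, every sequence of them has a subsequence converging to a nonzero polynomial. We use the normalization only through \eqref{norm}, which survives a dilation of the variable. The substitution $z\mapsto Rz$ therefore reduces the case $0<R<\infty$ to $R=1$, with $A_nR^n$ in place of $A_n$ and $Rq_n^*(Rz)$ in place of $q_n^*$.

Set
\[
H_n=\frac1{|Q_nQ_{n+1}|},\qquad \gamma=\frac1{2m}.
\]
By \eqref{norm}, on a bounded set we have $1/|Q_n|\le CH_n$ and $H_n^\gamma\le C\big(1+\sum_a|z-a|^{-1}\big)$, where $a$ runs over the at most $2m$ zeros of $Q_nQ_{n+1}$. Thus, with $\sigma$ denoting area,
\begin{equation}\label{int}
\sup_n\int_K H_n^\gamma\,d\sigma<\infty\qquad\text{for every compact }K\subset\mathbb C.
\end{equation}
We shall combine this with the inequality $(\sum a_j)^\gamma\le\sum a_j^\gamma$ for $a_j\ge0$.

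Finally, (ii) says that $\rho_i/(i+1)$ is nonincreasing. For $k\le i<j$ this gives $\rho_i/\rho_k\le\frac{i+1}{k+1}\le e^{(j-k)/k}$. For $k/2\le j\le i<k$ it gives $\rho_k/\rho_i\le\frac{k+1}{i+1}\le e^{2(k-j)/k}$. Multiplying over $i$, we get
\begin{equation}\label{gauss}
w_j/w_k\le\rho_k^{\,j-k}e^{2(j-k)^2/k},\qquad j\ge k/2.
\end{equation}

\subsection{Two lemmas}

The first lemma gives estimates of geometric order. Parts a) and c) are known \cite[Theorems 3.4 and 3.5]{CCL1}, and we reprove them. The normal families step is used in the same way in \cite{Bea}. Let $\D$ be the open unit disk.

\begin{Lemma}\label{lem1}
Suppose that $R\ge1$.
\begin{enumerate}
\item[\rm a)] $f$ is the Taylor series of a meromorphic function in $\D$ with at most $m$ poles.
\item[\rm b)] Let $\omega$ be the monic polynomial whose zeros are these poles, with multiplicities. For each $0<r<1$ there is a constant $C$ such that
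\[
|P_n(z)|\le C|z/r|^{n}\quad(|z|\ge r),\qquad
|\omega(z)(Q_nf-P_n)(z)|\le C|z/r|^{n+1}\quad(|z|\le r).
\]
\item[\rm c)] If $\zeta\in\D$ is a pole of $f$ of order $\tau$, then $\mu(\zeta)\ge\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Divide \eqref{det} by $Q_nQ_{n+1}$ and sum. For $s<1$ this gives
\[
|P_n|\le C\Big(H_m+\sum_{j\ge m}|A_j|s^jH_j\Big)\qquad\text{a.e. in }|z|\le s.
\]
As $\sum_j(|A_j|s^j)^\gamma<\infty$, the integrals of $|P_n|^\gamma$ over $|z|\le s$ are bounded by \eqref{int}. Since $|P_n|^\gamma$ is subharmonic, $(P_n)$ is uniformly bounded on compact subsets of $\D$.

Along a subsequence, $P_n\to P$ locally uniformly in $\D$ and $Q_n\to Q\not\equiv0$. Passing to the limit in each Taylor coefficient of $Q_nf-P_n=\mathcal O(z^{n+1})$, we find $Qf=P$ as formal series. So $f$ is the Taylor series of $P/Q$, which proves a).

The functions $P_n$ and $\omega(Q_nf-P_n)$ are uniformly bounded on $|z|=r$. Part b) is the maximum principle, applied to $P_n/z^n$ outside this circle and to $\omega(Q_nf-P_n)/z^{n+1}$ inside it.

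For c), choose by b) a number $\theta\in(0,1)$ such that $|Q_n\omega f-\omega P_n|\le C\theta^n$ near $\zeta$, and take $\eta\in(\theta^{1/m},1)$. One of the $m+1$ circles $|z-\zeta|=2i\eta^n$, $1\le i\le m+1$, is at distance at least $\eta^n$ from all zeros of $Q_n$. Since $(\omega f)(\zeta)\ne0$, for large $n$ \eqref{norm} gives
\[
|Q_n\omega f|\ge C^{-1}\eta^{mn}>|Q_n\omega f-\omega P_n|
\]
on that circle. By Rouch\'e's theorem, $Q_n$ has as many zeros inside it as $\omega P_n$, hence at least $\tau$.
\end{proof}

The second lemma turns subexponential growth into boundedness.

\begin{Lemma}\label{lem2}
Let $(w_n)$ satisfy {\rm(i)} and {\rm(ii)}. Let $u_n$ be holomorphic functions in an open disk $U$ such that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\Big(\sup_U|u_n|\Big)^{1/n}\le1,\qquad
\sup_U|Q_{n+1}u_n-\rho_nzQ_nu_{n+1}|\le C.
\end{equation}
Then $(u_n)$ is uniformly bounded on compact subsets of $U$.
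\end{Lemma}

\begin{proof}
By the maximum principle, it is enough to bound $u_n$, for large $n$, near each point $\zeta\in U\setminus\{0\}$. Write $z=\zeta e^x$, and fix $0<\delta\le1/8$ so that $z\in U$ for $|x|\le2\delta$. For large $n$ and $0<r\le2\delta$ put
\[
V_n(r)=\max\{\log|u_k(\zeta e^x)|:\ |x|\le r,\ |k-n|\le rn\}.
\]
We show that a bound for $V_n$ can be halved at the cost of a small decrease in $r$.

\medskip\noindent
\textbf{Claim.} \emph{There is $X_0>0$, independent of $n$ and $r$, with the following property. If $X\ge X_0$, $t=t(X):=7\sqrt{X/n}+1/X$ and $r+8t\le2\delta$, then}
\[
V_n(r+8t)\le2X\quad\Longrightarrow\quad V_n(r)\le X.
\]

Fix $k$ and $x_0$ with $|k-n|\le rn$ and $|x_0|\le r$. Let $B$ be the disk $|x-x_0|\le8t$, and let $N=\lceil4X/t\rceil$. From $1/X\le t\le1$ and $t^2\ge49X/n$ we get
\[
N\le5X/t\le nt/8,\qquad N/t^2\le5X^4.
\]
Let $x\in B$ and $|j-k|\le N$. Then $|j-n|\le(r+8t)n$, so $|u_j|\le e^{2X}$ by assumption. Moreover $j,k\in[3n/4,5n/4]$ and $2N/k\le t/2$, so \eqref{gauss} yields
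\begin{equation}\label{weight}
\frac{w_j|z|^j}{w_k|z|^k}\le e^{(j-k)y+t|j-k|/2},\qquad y:=\log(\rho_k|z|)=\operatorname{Re}x+\log(\rho_k|\zeta|).
\end{equation}

Let $B'=\{x\in B:|y|\ge t\}$. For $x\in B'$ take $l=k+N$ if $y\le-t$, and $l=k-N$ if $y\ge t$. The ratio in \eqref{weight} is then at most $1$ for all $j$ from $k$ to $l$, and at most $e^{-tN/2}\le e^{-2X}$ for $j=l$. By \eqref{hyp}, the functions $T_j=w_jz^ju_j/Q_j$ satisfy $|T_j-T_{j+1}|\le Cw_j|z|^jH_j$. Summing between $k$ and $l$ and dividing by $w_k|z|^k$, we obtain
\[
|u_k|\le|Q_k|\Big(e^{-2X}\frac{|u_l|}{|Q_l|}+C\sum_{|j-k|\le N}H_j\Big)\le C\sum_{|j-k|\le N}H_j\qquad\text{a.e. in }B'.
\]
Areas in the variables $x$ and $z$ are comparable, so \eqref{int} gives
\[
\frac1{\sigma(B)}\int_{B'}|u_k|^\gamma\,d\sigma(x)\le\frac{CN}{t^2}\le CX^4,
\]
with $C$ independent of $n,k,r,x_0$ and $X$.

Now apply the sub-mean value inequality to $\log|u_k|$ on $B$. The set $B\setminus B'$ lies in a vertical strip of width $2t$, so its area is at most $32t^2<\sigma(B)/4$. There we use $\log|u_k|\le2X$. On $B'$ we use $\gamma\log|u_k|\le4\log X+X^{-4}|u_k|^\gamma$, an instance of $\log s\le s$. The result is
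\[
\log|u_k(\zeta e^{x_0})|\le\frac X2+\frac{4\log X+C}{\gamma}.
\]
This is at most $X$ if $X_0$ is large enough, and the Claim is proved.

\medskip
We may assume that $X_0\ge32/\delta$. Let us show that $V_n(\delta)\le X_0$ for large $n$, which will finish the proof. This is clear if $V_n(2\delta)\le X_0$. Otherwise put $X_i=2^iX_0$, and choose $L\ge1$ with $X_{L-1}<V_n(2\delta)\le X_L$. Define $s_0=\delta$ and $s_{i+1}=s_i+8t(X_i)$. Summing two geometric progressions,
\[
s_L-\delta=\sum_{i<L}\Big(56\sqrt{X_i/n}+8/X_i\Big)\le200\sqrt{V_n(2\delta)/n}+\delta/2.
\]
The first condition in \eqref{hyp} gives $\limsup_nV_n(2\delta)/n\le0$, so $s_L\le2\delta$ for large $n$. Hence $V_n(s_L)\le X_L$. Applying the Claim with $(r,X)=(s_i,X_i)$ for $i=L-1,\dots,0$, we arrive at $V_n(\delta)\le X_0$.
\end{proof}

\section{Main results}

Let $0<R<\infty$. Call $\zeta\in\mathbb C$ \emph{admissible} in either of the following cases.
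\begin{itemize}
\item $|\zeta|>R$. We then set $\tau(\zeta)=0$.
\item $|\zeta|\le R$, and $f$ continues meromorphically from $|z|<R$ to a neighborhood of $\zeta$. Then $\tau(\zeta)$ is the order of the pole at $\zeta$, and it is $0$ at a regular point.
\end{itemize}
By Lemma \ref{lem1}, every point off the circle $|z|=R$ is admissible.

\begin{Theorem}\label{main}
Let $0<R<\infty$, let $(w_n)$, $\Lambda$ be any regularization of $(A_n)$, and let $\zeta$ be admissible. Then each neighborhood of $\zeta$ contains at least $\lambda(\zeta)-\tau(\zeta)$ zeros of $q_n^*$, counting multiplicities, for all large $n\in\Lambda$.
\end{Theorem}

\begin{proof}
We may take $R=1$. Write $\tau=\tau(\zeta)$, and let $g=f$ if $|\zeta|\le1$ and $g=0$ if $|\zeta|>1$. Choose a small disk $U$ about $\zeta$ on which $(z-\zeta)^\tau g$ and $(z-\zeta)^\tau/\omega$ are holomorphic and bounded. If $|\zeta|>1$, choose it disjoint from $\D$. The functions
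\[
u_n=\frac{(z-\zeta)^\tau(Q_ng-P_n)}{w_nz^{n+1}}
\]
are holomorphic in $U$; if $0\in U$, this follows from \eqref{def}. Identity \eqref{det} becomes
\begin{equation}\label{key}
Q_{n+1}u_n-\rho_nzQ_nu_{n+1}=\frac{A_n}{w_n}(z-\zeta)^\tau q_n^*.
\end{equation}
The right side is uniformly bounded in $U$ by (iii). For each $0<r<1$, Lemma \ref{lem1} b) gives $|u_n|\le Cr^{-n}/w_n$ in $U$: use its first estimate where $|z|\ge r$ and its second where $|z|\le r$. Since $w_n^{1/n}\to1$ by (i), both conditions in \eqref{hyp} hold. By Lemma \ref{lem2}, $(u_n)$ is uniformly bounded on compact subsets of $U$.

Every infinite subset of $\Lambda$ therefore contains a sequence along which $Q_n$, $Q_{n+1}$, $u_n$, $u_{n+1}$, $q_n^*$ and $A_n/w_n$ all converge uniformly near $\zeta$. The limits of $Q_n$ and $Q_{n+1}$ vanish at $\zeta$ to order at least $\lambda(\zeta)$, and hence so does the limit of the left side of \eqref{key}. The limit of $A_n/w_n$ is nonzero by (iv). Thus the limit of $q_n^*$, which is a nonzero polynomial, vanishes at $\zeta$ to order at least $\lambda(\zeta)-\tau$. Hurwitz's theorem completes the proof.
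\end{proof}

\begin{proof}[Proof of Theorem \ref{LZ}]
Suppose that \eqref{attr} fails. If $\zeta$ is not admissible, it is a singular point on $|z|=R$. If it is admissible, Theorem \ref{main} gives $\tau(\zeta)\ge\lambda(\zeta)\ge1$. Then $|\zeta|\le R$ and $\zeta$ is a pole of $f$; in particular $\zeta\neq0$. This proves a) and c). When $|\zeta|<R$, Lemma \ref{lem1} c) adds $\tau(\zeta)\le\mu(\zeta)\le\lambda(\zeta)$. The three numbers are therefore equal, which proves b).
\end{proof}

Since a regularization exists and $\deg q_n^*\le m-m^*$, Theorem \ref{main} also has the following consequence.

\begin{Corollary}\label{cor}
If $0<R<\infty$, then
\begin{equation}\label{count}
\sum_{\zeta\ \mathrm{admissible}}\max\{\lambda(\zeta)-\tau(\zeta),0\}\le m-m^*.
\end{equation}
In particular, when $m^*=m$, every $\zeta$ with $\lambda(\zeta)\ge1$ is a singular point of $f$ in $|z|\le R$, however the remaining poles behave.
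\end{Corollary}

Under the restriction $0<R<\infty$, these results answer two questions of \cite{LZ}. Theorem \ref{main} contains the statement on multiplicities conjectured there as C3. The last assertion of Corollary \ref{cor} gives the scalar case of conjecture C2, which goes back to Gonchar; note that $f$ has fewer than $m$ poles in $|z|<|\zeta|$ by Lemma \ref{lem1} c).

\section{An application to Hermite-Pad\'e approximation}

Let $f_1,\dots,f_d$ be formal power series, let $\mathbf m=(m_1,\dots,m_d)\in\mathbb N^d$, and put $m=m_1+\dots+m_d$. A Hermite-Pad\'e denominator is a monic polynomial $q_{n,\mathbf m}$ of degree at most $m$ such that, for suitable polynomials $p_{n,k}$,
\[
q_{n,\mathbf m}f_k-p_{n,k}=\mathcal O(z^{n+1}),\qquad\deg p_{n,k}\le n-m_k,\qquad k=1,\dots,d.
\]
Fix $1\le m^*\le\max_k m_k$ and polynomials $h_k$ with $\deg h_k\le m_k-m^*$, where $h_k=0$ if $m_k<m^*$. Put $F=\sum_kh_kf_k$. Let $S$ be the radius of the largest disk about $0$ to which $F$ continues meromorphically with fewer than $m^*$ poles.

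\begin{Theorem}\label{HP}
Suppose that $q_{n,\mathbf m}\to q$ with $\deg q=m$ and $q(0)\ne0$, and that $F$ is not a rational function with fewer than $m^*$ finite poles. Then $0<S<\infty$, and at least $m^*$ zeros of $q$, counting multiplicities, are singular points of $F$ in $|z|\le S$. The order of a pole of $F$ in $|z|<S$ does not exceed its multiplicity as a zero of $q$.
\end{Theorem}

For $q$ with simple zeros this gives \cite[Theorem 5.1]{LZ}. There the condition on $F$ is derived from the uniqueness of $q_{n,\mathbf m}$, by means of \cite[Lemma 3.2]{CCL2}.

\begin{proof}
Let $(P_n,Q_n)$ be the constant multiple of $(\sum_kh_kp_{n,k},\,q_{n,\mathbf m})$ for which $Q_n$ is normalized. It satisfies \eqref{def} for $F$, and $\lambda(\zeta)$ is the multiplicity of $\zeta$ as a zero of $q$.

For any polynomial $h$ of degree less than $m^*$, the coefficient of $z^n$ in $q_{n,\mathbf m}hF$ vanishes. This is a linear recurrence of order $m$ for the Taylor coefficients of $hF$. Its coefficients converge, the first and the last to nonzero limits. Solving it forwards with $h=1$ shows that the coefficients of $F$, and hence the $A_n$, grow at most geometrically. So $S>0$ and $R>0$. Solving it backwards shows that the coefficients of $hF$ cannot decay faster than every geometric progression unless they eventually vanish. So $hF$ is entire only if it is a polynomial, and therefore $S<\infty$.

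If $S<R$, apply Lemma \ref{lem1} after a dilation by a factor in $(S,R)$. Then $F$ is meromorphic beyond $|z|=S$, so it has at least $m^*$ poles in $|z|\le S$. Part c) of the lemma gives the remaining assertions.

If $R\le S$, then \eqref{count} applies. We must have $R=S$: otherwise every point is admissible, with $\sum\lambda(\zeta)=m$ and $\sum\tau(\zeta)<m^*$, contrary to \eqref{count}. By \eqref{count} again, at most $m-m^*$ zeros of $q$ are regular points of $F$ in $|z|\le S$ or lie in $|z|>S$. The assertion on orders is Lemma \ref{lem1} c).
\end{proof}

\end{document}
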